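\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[margin=25.4mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathscr D}
\newcommand{\LL}{\mathcal L}
\newcommand{\LP}{\mathcal{LP}^+}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\Disc}{\operatorname{Disc}}

\title{Iterated log-concavity of sequences\\with hyperbolic Jensen polynomials}
\author{Claude}
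\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that hyperbolicity of Jensen polynomials controls the iterates
of the log-concavity operator. Suppose that the Jensen polynomials of
degree $D$ of a nonnegative sequence are eventually hyperbolic, where
$D$ is an absolute constant. Then, beyond an index independent of $r$,
the $r$th iterate is nonnegative wherever the Jensen polynomial formed
from the same $2r+1$ terms is hyperbolic. This proves Wagner's
conjecture that shifted multiplier sequences are eventually
$r$-log-concave for every $r$, and the degree $2r$ is optimal. We also
prove his conjecture on iterated higher-order Tur\'an inequalities,
through a converse to the Hermite criterion of Griffin, Ono, Rolen and
Zagier. For every nonnegative multiplier sequence, the iterated Tur\'an
inequalities of Craven and Csordas hold for all orders on a single tail.
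Finally, a nonnegative sequence $(a_k)$ is infinitely log-concave
whenever $\sum a_kz^k/(k+D)!$ lies in the Laguerre--P\'olya class.
The proofs combine holomorphic curvature estimates with compactness.
\end{abstract}

\section{Introduction}\label{sec:intro}
The aim of this paper is to derive log-concavity of every order from
hyperbolicity of Jensen polynomials, without any asymptotic information
about the sequence. For a real sequence $\gamma=(\gamma_k)_{k\ge0}$,
extended by zero to negative indices, put
\[
 (\LL\gamma)_k=\gamma_k^2-\gamma_{k-1}\gamma_{k+1},\qquad
 J^{d,n}(z)=\sum_{i=0}^d\binom di\gamma_{n+i}z^i .
\]
A nonnegative sequence is \emph{infinitely log-concave} if all iterates
$\LL^j\gamma$ are nonnegative. It is \emph{eventually $r$-log-concave}
if $(\LL^j\gamma)_k\ge0$ for $1\le j\le r$ and all large $k$. We call a
real polynomial \emph{hyperbolic} if it is zero or has only real zeros.

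P\'olya and Schur \cite{PS} proved that, for nonnegative $\gamma$, all
Jensen polynomials $J^{d,n}$ with $d,n\ge0$ are hyperbolic if and only if
\begin{equation}\label{eq:LP}
 \sum_{k\ge0}\gamma_k\frac{z^k}{k!}=Cz^me^{\sigma z}\prod_t(1+\alpha_tz),
 \qquad C,\sigma,\alpha_t\ge0,\quad\sum_t\alpha_t<\infty .
\end{equation}
These functions form the class $\LP$, and these sequences are the
nonnegative \emph{multiplier sequences}. Craven and Csordas
\cite{CC89,CC02} asked whether they satisfy the iterated Tur\'an
inequalities $(\LL^r\gamma)_k\ge0$ for $k\ge r$. They obtained the case
$r=2$, and the case $r=3$ when $\gamma_0=\gamma_1=0$; see
\cite[Section~8]{Branden}. Br\"and\'en \cite{Branden} obtained all orders
under the stronger assumption that $\sum\gamma_kz^k$ belongs to $\LP$.

Griffin, Ono, Rolen and Zagier \cite{GORZ} found that many sequences
have hyperbolic Jensen polynomials of each fixed degree at all large
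shifts. Their examples include the partition function and the Taylor
coefficients of the Riemann xi-function. Let $N_\gamma(d)$ be the least
$N\ge0$ such that $J^{d,n}$ is hyperbolic for all $n\ge N$, with
$N_\gamma(d)=\infty$ if there is none. Following Wagner \cite{Wagner},
we call $\gamma$ a \emph{shifted multiplier sequence} if
$N_\gamma(d)<\infty$ for every $d$. We use this term only for eventually
nonnegative sequences. Wagner \cite[Section~4]{Wagner} conjectured that
such a sequence is eventually $r$-log-concave for every $r$. For
eventually increasing sequences, he extended the conjecture to iterates
of the higher-order Tur\'an expressions \cite[Conjecture~4.1]{Wagner}.

Eventual $r$-log-concavity was proved for the partition function by Hou
and Zhang \cite{HouZhang}. Hou and Li \cite{HouLi} and Banerjee,
Bringmann and Rolen \cite{BBR} proved it for sequences with suitable
asymptotic expansions. Liu and Mao \cite{LiuMao} and Xie, Zhang and
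Zhang \cite{XZZ} recently treated all orders at once for several
explicit sequences. They interpolate the logarithmic curvature $h_j$ of
the $j$th iterate by a holomorphic function and follow the recurrence
\[
 h_{j+1}=2h_j-\D\log(1-e^{-h_j}),\qquad
 \D f(z)=f(z-1)-2f(z)+f(z+1),
\]
on shrinking disks, until the curvature is large enough to remain large.
This is the method that we use. A general shifted multiplier sequence,
however, comes with neither an expansion nor an interpolating function.
Most of our work consists in producing such a function from
hyperbolicity alone.

Our general criterion is Theorem~\ref{thm:main}. It involves an absolute
constant $D$, which is obtained by compactness and is not computed here.
We deduce Wagner's conjecture on $r$-log-concavity in
Theorem~\ref{thm:wagner}. Only the single degree $\max\{2r,D\}$ is
needed, whereas degree $2r-1$ is never sufficient. In
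Theorem~\ref{thm:hermite}, we show that the Hermite limits found in
\cite{GORZ} are forced by eventual hyperbolicity when
$\gamma_{n-1}\gamma_{n+1}/\gamma_n^2\to1$, unless $\gamma_n$ is
eventually a polynomial times a geometric sequence. This leads to the
higher-order conjecture in Theorem~\ref{thm:higher}.
Theorems~\ref{thm:tail} and~\ref{thm:infinite} give inequalities of all
orders for multiplier sequences. Table~\ref{tab:results} lists the
conclusions for $\LL$.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Hypothesis & Range in which $(\LL^r\gamma)_k\ge0$ & Theorem\\
\midrule
$N_\gamma(\max\{2r,D\})<\infty$ & $k\ge r+\max\{K,N_\gamma(2r)\}$ & \ref{thm:wagner}\\
$\gamma_k>0$ and $N_\gamma(d)=o(2^{d/4})$ & all $r$ and $k\ge r+K$ & \ref{thm:tail}\\
$\sum\gamma_kz^k/k!\in\LP$ & all $r$ and $k\ge r+K$ & \ref{thm:tail}\\
$\sum\gamma_kz^k/(k+D)!\in\LP$ & all $r$ and all $k$ & \ref{thm:infinite}\\
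\bottomrule
\end{tabular}
\caption{Results for nonnegative $\gamma$. The index $K$ depends on
$\gamma$ but not on $r$.}
\label{tab:results}
\end{table}

Section~\ref{sec:criterion} contains the criterion and its proof.
Section~\ref{sec:shifted} treats shifted multiplier sequences, and
Section~\ref{sec:higher} treats Hermite limits and higher-order Tur\'an
inequalities. Multiplier sequences are the subject of
Section~\ref{sec:multiplier}.

\section{A sufficient condition for iterated log-concavity}\label{sec:criterion}

The number $(\LL^r\gamma)_{n+r}$ and the polynomial $J^{2r,n}$ are built
from the same terms $\gamma_n,\ldots,\gamma_{n+2r}$. In this section, we
prove the following relation between them.

\begin{theorem}\label{thm:main}
There is an absolute constant $D$ with the following property. If
$\gamma$ is eventually nonnegative and $N_\gamma(D)<\infty$, then there
is an integer $K=K(\gamma)$ such that, for all $r\ge1$ and $n\ge K$,
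\[
 J^{2r,n}\text{ is hyperbolic}\quad\Longrightarrow\quad
 (\LL^r\gamma)_{n+r}\ge0 .
\]
\end{theorem}

\subsection{Widths and a local criterion}
Sequences are indexed by $\Z$. Write $\gamma_k^{[j]}=(\LL^j\gamma)_k$
and $\Delta\gamma_k=\gamma_{k+1}-\gamma_k$. When $\gamma_k^{[j]}>0$, put
\[
 c_j(k)=\frac{\gamma_{k-1}^{[j]}\gamma_{k+1}^{[j]}}{(\gamma_k^{[j]})^2},
 \qquad\text{so that}\qquad
 \gamma_k^{[j+1]}=(\gamma_k^{[j]})^2(1-c_j(k)).
\]
By \emph{rescaling} we mean replacing $\gamma_k$ by $C\rho^k\gamma_k$
with $C,\rho>0$. This does not affect the ratios $c_j(k)$, the signs of
the iterates, or hyperbolicity. If $\gamma_{n+1}>0$ and
$0\le c_0(n+1)\le1$, define the \emph{width}
\[
 \ell_n=(1-c_0(n+1))^{-1/2}\in[1,\infty].
\]
For nonnegative $\gamma$, the inequality $\ell_n>1$ means that
$\gamma_n$ and $\gamma_{n+2}$ are positive. Where they make sense, we
also use $\rho_n=\gamma_{n+1}/\gamma_n$ and $\tau_n=\ell_{n+1}-\ell_n$.

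We say that $\gamma$ is \emph{hyperbolic on} $[n,n+d]$ if $J^{d,n}$ is
hyperbolic. Equivalently, the binary form
\begin{equation}\label{eq:form}
 \sum_{i=0}^d\binom di\gamma_{n+i}x^iy^{d-i}
 =\sum_{i=0}^d\binom di(\Delta^i\gamma_n)x^i(x+y)^{d-i}
\end{equation}
is zero or a product of real linear forms. By \eqref{eq:form}, this
holds if and only if $\sum_i\binom di(\Delta^i\gamma_n)X^i$ is hyperbolic.

\begin{lemma}\label{lem:window}
Let $\gamma$ be nonnegative and hyperbolic on $[n,n+d]$, with $d\ge1$.
\begin{enumerate}
\item[\rm(i)] It is hyperbolic on every subinterval, and $\Delta\gamma$
is hyperbolic on $[n,n+d-1]$.
\item[\rm(ii)] The terms $\gamma_n,\ldots,\gamma_{n+d}$ are log-concave
and have no internal zeros.
\item[\rm(iii)] If $d\ge3$ and $\gamma_{n+1}\gamma_{n+2}>0$, then either
$\ell_n=\ell_{n+1}=\infty$, or both are finite and $|\tau_n|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
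By Rolle's theorem, a directional derivative of a product of real linear
forms is zero or again such a product. Applying $\partial_x$,
$\partial_y$ and $\partial_x-\partial_y$ to \eqref{eq:form} gives (i).
Log-concavity is the case of degree two. A nonzero hyperbolic polynomial
with nonnegative coefficients has the form $Cz^m\prod(1+\alpha_tz)$ with
$\alpha_t>0$, which excludes internal zeros. For (iii), the
discriminant of the cubic form gives
\[
 4(\gamma_{n+1}^2-\gamma_n\gamma_{n+2})(\gamma_{n+2}^2-\gamma_{n+1}\gamma_{n+3})
 \ge(\gamma_{n+1}\gamma_{n+2}-\gamma_n\gamma_{n+3})^2 .
\]
With $u=1/\ell_n$ and $v=1/\ell_{n+1}$, this reads
$2uv\ge u^2+v^2-u^2v^2$, that is, $|u-v|\le uv$.
\end{proof}

Call an index $k$ \emph{settled at depth $T$} if $\gamma_k^{[j]}>0$ for
$0\le j\le T$ and $c_T(k)<3/8$, and \emph{settled} if this holds for some
$T$. For fixed $T$, this is an open condition on
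$\gamma_{k-T-1},\ldots,\gamma_{k+T+1}$.

Suppose that $\gamma_k^{[j]}>0$, that $\gamma_v^{[j]}\ge0$ for
$|v-k|\le2$, and that $\gamma_{k\pm1}^{[j+1]}\ge0$. Then
$\gamma_{k\pm1}^{[j+1]}\le(\gamma_{k\pm1}^{[j]})^2$, and hence
\begin{equation}\label{eq:trap}
 c_j(k)<\frac38\quad\Longrightarrow\quad
 c_{j+1}(k)\le\frac{c_j(k)^2}{(1-c_j(k))^2}\le\frac{24}{25}c_j(k).
\end{equation}
This estimate goes back to \cite{CC02,MS}. Its use at a depth depending
on $k$, as in the next lemma, is due to \cite[Lemma~5.1]{LiuMao} and
\cite[Lemma~2.1]{XZZ}.

\begin{lemma}\label{lem:stop}
Let $\gamma$ be positive on an interval $I\subseteq\Z$ and zero
elsewhere. Let $W\subseteq\Z$ be an interval, and for $k\in W$ put
$M(k)=\sup\{j:[k-j,k+j]\subseteq W\}$. Suppose that every $k\in I\cap W$
is settled or satisfies $\gamma_k^{[j]}>0$ for all $j\le M(k)$. Then
$\gamma_k^{[j]}>0$ for all $k\in I\cap W$ and $j\le M(k)$. All iterates
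vanish outside $I$.
\end{lemma}
\begin{proof}
The last assertion follows by induction on $j$. Choose $k\in I\cap W$
and $r\le M(k)$ with $\gamma_k^{[r]}\le0$ and $r$ minimal. Then $k$ is
settled at some depth $T<r$. Since $M(v)\ge M(k)-|v-k|$, minimality of
$r$ allows us to apply \eqref{eq:trap} for $T\le j\le r-2$. Thus
$c_{r-1}(k)<3/8$ and $\gamma_k^{[r]}>0$, a contradiction.
\end{proof}

\subsection{Holomorphic estimates}
The next lemma is a form, with weaker constants, of the shrinking-disk
estimate of Xie, Zhang and Zhang \cite[Section~2.2]{XZZ}; see also
\cite[Lemma~3.4]{LiuMao}. We include the short proof.

\begin{lemma}\label{lem:amplify}
Let $A$ be a real polynomial and $k\in\Z$. Suppose that $A=e^u$ near the
disk $|z-k|\le R+1$, where $u$ is holomorphic and real on the real
diameter. Suppose that
\[
 \Rea(-\D u)\ge\mu\quad(|z-k|\le R),\qquad 0<\mu\le1,\qquad\mu R^2\ge1152 .
\]
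Then, for the sequence $(A(i))_{i\in\Z}$, the index $k$ is settled at
depth $T=\lceil\log_2(4/\mu)\rceil$.
\end{lemma}
\begin{proof}
Let $g$ be holomorphic near a closed disk with center $z$ and radius
$t\ge3$, and let $|\Ima g|\le\pi/2$ there. Its Taylor coefficients at $z$
satisfy
\[
 b_st^s=\frac{\mathrm i}{\pi}\int_0^{2\pi}
 \Ima g(z+te^{\mathrm i\theta})e^{-\mathrm is\theta}\,d\theta\qquad(s\ge1).
\]
Hence $|b_s|\le\pi t^{-s}$, and $\D g(z)=2\sum_{s\ge1}b_{2s}$ gives
\begin{equation}\label{eq:second-difference}
 |\D g(z)|\le\frac{2\pi}{t^2-1}\le\frac8{t^2}.
\end{equation}

Put $R_j=R(3/4)^j$ and $t_j=R_j-R_{j+1}$. For $j<T$, we have
$t_j^2\ge2^{-j}R^2/16>\mu R^2/64\ge18$. Let $\LL$ act on polynomials by
$\LL A(z)=A(z)^2-A(z-1)A(z+1)$. We claim that, for $j\le T$, one has
$\LL^jA=e^{u_j}$ near $|z-k|\le R_j+1$, with $u_j$ holomorphic and real
on the diameter, and that $h_j=-\D u_j$ satisfies
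\[
 2^{-j}\Rea h_j\ge\mu-\frac{64}{R^2}\sum_{i<j}\Bigl(\frac89\Bigr)^i
 \ge\frac\mu2\qquad(|z-k|\le R_j).
\]
This holds for $j=0$. If it holds for some $j<T$, then
$g_j=\Log(1-e^{-h_j})$ is holomorphic near $|z-k|\le R_j$ and
$|\Ima g_j|<\pi/2$. Take $u_{j+1}=2u_j+g_j$, so that
$h_{j+1}=2h_j-\D g_j$. By \eqref{eq:second-difference},
$2^{-j-1}|\D g_j|\le64R^{-2}(8/9)^j$ on $|z-k|\le R_{j+1}$. This proves
the claim. All iterates through depth $T$ are therefore positive at $k$,
and $c_T(k)=e^{-h_T(k)}\le e^{-2}<3/8$.
\end{proof}

\begin{corollary}\label{cor:gaussian}
Let $A$ be a real polynomial with $|A(w)e^{w^2/2}-1|\le1/5$ for
$|w|\le51$, and let $\ell\ge1$. For the sequence $(A(i/\ell))_{i\in\Z}$,
every index in $[0,\ell]$ is settled at depth $\lceil2\log_2\ell\rceil+3$.
\end{corollary}
\begin{proof}
The function $v=\Log(Ae^{w^2/2})$ satisfies $|v|\le1/4$ on $|w|\le51$.
Cauchy's estimate gives $|v''|\le1/2$ on $|w|\le50$, so
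$\Rea(-\log A)''\ge1/2$ there. Since
$\D u(z)=\int_{-1}^1(1-|t|)u''(z+t)\,dt$, Lemma~\ref{lem:amplify} applies
to $A(z/\ell)$ with $R=48\ell$ and $\mu=1/(2\ell^2)$.
\end{proof}

We say that $\gamma$ is of \emph{polynomial type} if
$\gamma_n=\rho^nQ(n)$ for all large $n$, where $\rho>0$ and $Q$ is a real
polynomial with positive leading coefficient. For $\deg Q\ge3$, the
following argument is that of \cite[Theorem~8.2]{XZZ}.

\begin{corollary}\label{cor:polynomial}
If $\gamma$ is of polynomial type, there is $K$ such that
$\gamma_{n+r}^{[r]}\ge0$ for all $r\ge0$ and $n\ge K$.
\end{corollary}
\begin{proof}
We may take $\rho=1$ and $Q$ monic of degree $m$. For $m\le1$, the
polynomial $\LL Q$ is a nonnegative constant and $\LL^2Q=0$. For
$Q(z)=(z+b)^2-c$, we have $\LL Q=2(z+b)^2+2c-1$ and $\LL^2Q=8Q$, so every
iterate is a positive multiple of $Q$ or $\LL Q$.

For $m\ge3$, the polynomial $\LL^jQ$ has positive leading coefficient and
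degree $m_j=2+2^j(m-2)$. Fix $j$ with $m_j\ge20\cdot1152$. On
$|z-k|\le k/2$, we have $\Rea z^{-2}\ge2/(9k^2)$ and, for large $k$,
$-\D\log\LL^jQ=m_jz^{-2}+O(k^{-3})$. Apply Lemma~\ref{lem:amplify} to
$\LL^jQ$ with $R=k/2$ and $\mu=m_j/(5k^2)$. Every large $k$ is settled,
and Lemma~\ref{lem:stop} applies on a half-line.
\end{proof}

\subsection{Indices of bounded width}
Let $\PP$ be the set of nonnegative sequences on $\Z$ that are hyperbolic
on every finite interval. It is closed under pointwise limits,
translation, reflection and rescaling. We use two results on polynomials
with nonnegative coefficients. If $\sum a_iz^i$ and $\sum b_iz^i$ are
hyperbolic, then so is $\sum a_ib_iz^i$, by Malo's theorem \cite{Malo},
and so is $\sum(\LL a)_iz^i$, by Br\"and\'en's theorem \cite{Branden}.
Write $y_j(k)=(1-c_j(k))^{-1}$, so that $y_0(k)=\ell_{k-1}^2$.

\begin{lemma}\label{lem:P}
Let $a\in\PP$.
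\begin{enumerate}
\item[\rm(i)] We have $\LL a\in\PP$.
\item[\rm(ii)] On the support of $a$, either $y_0$ is identically
infinite, or it is finite and its neighboring values differ by at most one.
\item[\rm(iii)] If $a_{-1}=0$ and $a_0a_1>0$, then $c_0(1)\le1/2$ and
$c_1(1)\le1/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Malo's theorem, with second polynomial $z^n(1+z)^d$, shows that $\PP$
contains all translates of coefficient sequences of hyperbolic
polynomials with nonnegative coefficients. Conversely, $a$ is the
pointwise limit, as $q\to\infty$, of the sequences
\begin{equation}\label{eq:approximants}
 \binom{2q}{q}^{-1}\binom{2q}{q+i}a_i\qquad(i\in\Z),
\end{equation}
which are such translates. Thus (i) follows from Br\"and\'en's theorem.

For (ii), by reflection it suffices to prove $y_0(k+1)\ge y_0(k)-1$ when
$a_ka_{k+1}>0$. This is clear if $a_{k-1}=0$. Otherwise rescale so that
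$a_{k-1}=a_k=1$, and apply \eqref{eq:LP} to $(a_{k-1+i})_{i\ge0}$. With
$p_s=\sum\alpha_t^s$, we obtain
\[
 p_1\le1,\qquad a_{k+1}=1-p_2,\qquad a_{k+2}=1-3p_2+2p_3 .
\]
By the Cauchy--Schwarz inequality, $p_3\ge p_2^2$, so
$a_{k+2}\ge(1-p_2)(1-2p_2)$. Hence $1-c_0(k)=p_2$ and
$1-c_0(k+1)\le p_2/(1-p_2)$, as required.

For (iii), by \eqref{eq:approximants} and rescaling we may assume that
$\sum a_iz^i=\prod(1+\alpha_tz)$ with $\alpha_t>0$ and $p_1=1$. Then
$a_2=(1-p_2)/2$ and $a_3=(1-3p_2+2p_3)/6$. Since $p_2\le1$,
\[
 c_0(1)\le\frac12,\qquad
 c_1(1)=\frac{1+3p_2^2-4p_3}{3(1+p_2)^2}\le\frac13.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:P}
If $a\in\PP$, $a_k>0$ and $c_0(k)<1$, then $k$ is settled.
\end{proposition}
\begin{proof}
Let $I$ be the support of $a$. We first show that all iterates are
positive on $I$ and that some index is settled. An endpoint of $I$ has
$c_j=0$ for all $j$, so it is settled. If there is an endpoint, then
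Lemma~\ref{lem:P} shows inductively that each $y_j$ is finite on $I$,
which gives positivity.

Suppose that $I=\Z$, and put $h_j=-\log c_j$. Since
$h_0(i)\ge1/y_0(i)\ge1/(y_0(k)+|i-k|)$, we can choose $q$ such that
$H_j=\sum_{|i|\le q}h_j(i)$ satisfies $H_0\ge1+\log4$. Assume that
$a^{[j]}$ is positive and $H_j\ge2^j+\log4$. Then $y_j$ is finite
somewhere, hence everywhere, and $a^{[j+1]}$ is positive. Neighboring
values of $y_j$ have ratio at least $1/2$. Summing
$h_{j+1}=2h_j+\D\log y_j$ over $|i|\le q$ gives
\[
 H_{j+1}\ge2H_j-\log4\ge2^{j+1}+\log4 .
\]
Thus all iterates are positive and $H_j\to\infty$, so some index is settled.

It remains to show that a neighbor in $I$ of a settled index is settled.
Suppose, after translation and reflection, that $0$ is settled and
$1\in I$ is not. Then $c_j(0)\to0$ by \eqref{eq:trap}, whereas
$c_j(1)\ge3/8$ for all $j$. Rescale $a^{[j]}$ so that its entries at $0$
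and $1$ equal one. By log-concavity, all its entries are at most one. A
subsequence converges to some $b\in\PP$ with $b_{-1}=0$ and $b_0=b_1=1$.
Along this subsequence, Lemma~\ref{lem:P}(iii) gives
$\lim c_{j+1}(1)\le1/3$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:bounded}
For every $L\ge1$, there is an integer $q(L)$ with the following
property. Let $\gamma$ be nonnegative and hyperbolic on
$[k-q(L),k+q(L)]$, with $\gamma_k>0$ and $\ell_{k-1}\le L$. Then $k$ is
settled. If also $\ell_{k-1}\ge2$, then $|\tau_{k-1}|<2/\ell_{k-1}$.
\end{corollary}
\begin{proof}
If $c_0(k)<3/8$, then $k$ is settled and $\ell_{k-1}<2$. For
$c_0(k)\ge3/8$, we show that $k$ is settled and
$|\ell_k^2-\ell_{k-1}^2|<2$, which suffices. Suppose that this fails on
arbitrarily long intervals. Translate and rescale the counterexamples so
that $k=0$ and $\gamma_0=\gamma_1=1$. Their entries on these intervals
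are at most one, so a subsequence converges to some $a\in\PP$ with
$c_0(0)\le1-L^{-2}$. Both conclusions hold for $a$, by
Proposition~\ref{prop:P} and Lemma~\ref{lem:P}(ii). Both are open
conditions on finitely many terms, a contradiction.
\end{proof}

\subsection{Indices of large width}
Let $\gamma$ be nonnegative and hyperbolic on $[n,n+d]$, with $d\ge2$ and
$1<\ell_n<\infty$. Put
\[
 \widetilde\gamma_i=\frac{\gamma_{n+i}}{\gamma_n\rho_n^i},\qquad
 g_i=\frac{\ell_n^i\,\Delta^i\widetilde\gamma_0}{i!},\qquad
 A_{d,n}(w)=\sum_{0\le i\le\min\{d,\ell_n\}}g_i
 \prod_{s=0}^{i-1}\Bigl(w-\frac s{\ell_n}\Bigr).
\]
Thus $g_0=1$, $g_1=0$ and $g_2=-1/2$. Newton's interpolation formula gives
\begin{equation}\label{eq:interpolation}
 A_{d,n}(i/\ell_n)=\widetilde\gamma_i\qquad(0\le i\le\min\{d,\ell_n\}).
\end{equation}
We first describe the possible limits of these polynomials.

\begin{lemma}\label{lem:profile}
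Consider a sequence of such triples $(\gamma,d,n)$ along which
$d\to\infty$ and $\ell_n\to\infty$. Along a subsequence, $A_{d,n}$
converges locally uniformly to
\[
 G(w)=e^{-cw^2/2}\prod_t(1+\beta_tw)e^{-\beta_tw},\qquad
 c\ge0,\quad\beta_t\in\mathbb R,\quad c+\sum_t\beta_t^2=1 .
\]
Along this subsequence, with $\kappa_s=\sum_t\beta_t^s$,
\begin{equation}\label{eq:slopes}
 \tau_n\to\kappa_3,\qquad
 \ell_n\Delta\tau_n\to-3(\kappa_4-\kappa_3^2),\qquad
 \ell_n^2\Delta^2\tau_n\to12\kappa_5-27\kappa_3\kappa_4+15\kappa_3^3 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:form}, the polynomial
\[
 P(w)=\sum_{i=0}^d\frac{d(d-1)\cdots(d-i+1)}{d^i}\,g_iw^i
\]
is hyperbolic. Thus $P=\prod(1+b_tw)$ with real $b_t$, where $\sum b_t=0$
and $\sum b_t^2=1-1/d$. From $|1+z|^2\le\exp(2\Rea z+|z|^2)$, we obtain
$|P(w)|\le e^{|w|^2/2}$. The displayed fraction is at least
$i!/i^i\ge e^{-i}$. Cauchy's estimate on $|w|=\sqrt i$ therefore gives
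\[
 |g_i|\le e^i(e/i)^{i/2}\qquad(1\le i\le d).
\]
Pass to a subsequence along which every $g_i$ converges. The $i$th terms
of both $P$ and $A_{d,n}$ are bounded by $|g_i|(|w|+1)^i$. By dominated
convergence, the two polynomials have the same locally uniform limit $G$.
As a limit of hyperbolic polynomials, $G$ has a Laguerre--P\'olya product
representation \cite[Chapter~VIII]{Levin}. The values of $g_0,g_1,g_2$
give the stated form.

Write $A=A_{d,n}$ and $\epsilon=1/\ell_n$. Uniformly on a small disk
about zero,
\[
 \left\{\epsilon^{-2}\left(1-\frac{A(w)A(w+2\epsilon)}{A(w+\epsilon)^2}\right)\right\}^{-1/2}
 \longrightarrow\ \Lambda(w):=\{-(\log G)''(w)\}^{-1/2}.
\]
By \eqref{eq:interpolation}, the left side equals $\ell_{n+i}/\ell_n$ at
$w=i\epsilon$ for $0\le i\le3$. Taking difference quotients gives
$\ell_n^{s-1}\Delta^s\ell_n\to\Lambda^{(s)}(0)$ for $s=1,2,3$. Finally,
$-(\log G)''=1-2\kappa_3w+3\kappa_4w^2-4\kappa_5w^3+\cdots$, which yields
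\eqref{eq:slopes}.
\end{proof}

We wish to show that, far out in a fixed sequence, only limits close to
the Gaussian can occur. The exceptions will be identified by the next lemma.

\begin{lemma}\label{lem:difference}
Let $a$ be eventually nonnegative and nondecreasing.
\begin{enumerate}
\item[\rm(i)] If $N_a(d)<\infty$ for some $d\ge3$, then $\Delta a$ is
eventually nonnegative and nondecreasing, and $N_{\Delta a}(d-1)<\infty$.
\item[\rm(ii)] If $N_a(m+3)<\infty$ and $a_n=o(n^{m+1})$, then $a$
eventually agrees with a polynomial.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), hyperbolicity follows from Lemma~\ref{lem:window}(i).
Monotonicity is clear if $a$ is eventually zero or eventually geometric.
Otherwise, Lemma~\ref{lem:window}(iii) gives $\ell_n=O(n)$. Since
$\rho_{n+1}\ge1$, there is $C>0$ such that
\[
 \Delta a_n\ge a_n(\rho_n-\rho_{n+1})=a_{n+1}\ell_n^{-2}\ge Cn^{-2}
\]
for large $n$. Thus $\Delta a$ is eventually positive and log-concave,
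and it does not decay exponentially. Its successive ratios are eventually
nonincreasing, so they are at least one.

When $\Delta a$ is eventually nondecreasing, $n\Delta a_n\le a_{2n}$ for
large $n$. Applying this and (i) $m+1$ times, we find that
$\Delta^{m+1}a$ is eventually nonnegative and nondecreasing and tends to
zero. This proves (ii).
\end{proof}

Let $D\ge3$. We call a nonnegative sequence \emph{$D$-regular} if its
support is a nonempty interval bounded below and one of the following holds:
\begin{enumerate}
\item[(a)] it is eventually positive, is not of polynomial type, and
$N_\gamma(D)<\infty$;
\item[(b)] $J^{D,n}$ is hyperbolic for every $n\in\Z$.
\end{enumerate}
The words \emph{almost all} mean all sufficiently large indices in case
(a), and all indices without exception in case (b). By
Lemma~\ref{lem:window}(iii), almost all widths are finite, and
neighboring widths differ by at most one. Indeed, the sequence is not
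eventually geometric in case (a), and its first width is one in case (b).

\begin{proposition}\label{prop:slope}
For every $\eta>0$, there are $L$ and $D$ such that every $D$-regular
sequence satisfies $|\tau_n|\le\eta$ for almost all $n$ with $\ell_n\ge L$.
\end{proposition}
\begin{proof}
Decreasing $\eta$, we may assume that $\eta^{-2}=m+1/2$ for a positive
integer $m$. We claim that there are $L\ge\max\{3,2/\eta\}$ and $D_0$
for which
\begin{equation}\label{eq:barrier}
 \tau_n\le\theta\quad\Longrightarrow\quad\tau_{n+1}<\theta
 \qquad(\theta=\pm\eta)
\end{equation}
whenever $J^{D_0,n}$ is hyperbolic and $L\le\ell_n<\infty$. If not, apply
Lemma~\ref{lem:profile} to a sequence of triples with
$\tau_n\le\theta\le\tau_{n+1}$ and $\theta$ fixed. By \eqref{eq:slopes},
the limit has $\kappa_3=\theta$ and
\[
 0\ge\kappa_4-\kappa_3^2=c\theta^2+\sum_t\beta_t^2(\beta_t-\theta)^2 .
\]
Hence $c=0$, and every nonzero $\beta_t$ equals $\theta$. The number of
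nonzero $\beta_t$ is then $\theta^{-2}=m+1/2$, which is impossible.

Take $D\ge\max\{D_0,2q(L+1),m+3\}$. In case (a), discard finitely many
indices so that the hyperbolicity assumptions of \eqref{eq:barrier} and
Corollary~\ref{cor:bounded} hold at all remaining ones. That corollary gives
\begin{equation}\label{eq:entry}
 L\le\ell_n\le L+1\quad\Longrightarrow\quad|\tau_n|<\eta .
\end{equation}
Call a maximal interval of remaining indices with $\ell_n\ge L$ a
\emph{run}. Then \eqref{eq:entry} applies at the last index of every
finite run. It also applies at the first index of every run, except
possibly the initial run in case (a).

If $\tau_n\le-\eta$ somewhere in a run, then \eqref{eq:barrier} preserves
this inequality through the rest of the run. This contradicts
\eqref{eq:entry} for a finite run, and $\ell_n\ge L$ for an infinite one.
Similarly, the inequality $\tau_n\le\eta$ persists through a run once it
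holds. The proposition follows unless we are in case (a) and
$\tau_n>\eta$ for all large $n$.

In that event $\ell_n\ge\eta n-O(1)$, so, for large $n$,
\[
 0\le\log(\rho_n/\rho_{n+1})=-\log(1-\ell_n^{-2})\le(m+2/3)n^{-2}.
\]
Thus $\rho_n$ decreases to some $\rho>0$, and eventually
$\log(\rho_n/\rho)\le(m+3/4)/n$. The sequence $\rho^{-n}\gamma_n$ is
eventually nondecreasing and is $O(n^{m+3/4})$. By
Lemma~\ref{lem:difference}(ii), $\gamma$ is of polynomial type, contrary
to (a).
\end{proof}

\begin{proposition}\label{prop:gaussian}
For all $\delta,R>0$, there are $L$ and $D$ with the following property.
If $\gamma$ is $D$-regular, then for almost all $n$ with $\ell_n\ge L$,
\begin{equation}\label{eq:close}
 |A_{d,n}(w)e^{w^2/2}-1|\le\delta\qquad(|w|\le R)
\end{equation}
holds simultaneously for all $d\ge D$ such that $J^{d,n}$ is hyperbolic.
\end{proposition}
\begin{proof}
In Lemma~\ref{lem:profile}, the last limit in \eqref{eq:slopes} has
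absolute value at most $54$. If the first two limits vanish, then
$\kappa_4=0$ and $G=e^{-w^2/2}$. Arguing by contradiction with that
lemma, we obtain $0<t\le1/4$, $L_1\ge4$ and $D_1$ with the following
property. If $d\ge D_1$, $J^{d,n}$ is hyperbolic and
$L_1\le\ell_n<\infty$, then $\ell_n^2|\Delta^2\tau_n|\le55$, and
\eqref{eq:close} holds provided that
\begin{equation}\label{eq:flat}
 |\tau_n|\le t,\qquad\ell_n|\Delta\tau_n|\le112t .
\end{equation}
Let $L_2,D_2$ be given by Proposition~\ref{prop:slope} with $\eta=t^2$.
Put $L=2\max\{L_1,L_2\}$ and $D=\max\{D_1,D_2\}$.

For almost all $n$ with $\ell_n\ge L$, we verify \eqref{eq:flat}, which
does not involve $d$. Put $s=\lceil t\ell_n\rceil\le\ell_n/2$. For
$0\le i\le s$, we have $\ell_{n+i}\ge\ell_n/2$, and hence
$|\tau_{n+i}|\le t^2$ and $|\Delta^2\tau_{n+i}|\le220/\ell_n^2$. The identity
\[
 s\Delta\tau_n=\tau_{n+s}-\tau_n-\sum_{i=0}^{s-2}(s-1-i)\Delta^2\tau_{n+i}
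\]
now gives
$\ell_n|\Delta\tau_n|\le2t^2\ell_n/s+110(s-1)/\ell_n\le112t$.
\end{proof}

\subsection{Completion of the proof}
We combine the two ranges of widths. From now on, $D$ denotes the
constant in the following proposition.

\begin{proposition}\label{prop:local}
There is an absolute constant $D\ge3$ with the following property. Let
$\gamma$ be $D$-regular. For almost all $k$ in its support, there is an
integer
\begin{equation}\label{eq:qk}
 0\le q_k\le\min\{\ell_{k-1}/4,\ 2\log_2\ell_{k-1}+7\}
\end{equation}
such that, whenever $\gamma$ is hyperbolic on $[k-q,k+q]$, either $k$ is
settled, or $q<q_k$ and $\gamma_k^{[j]}>0$ for $0\le j\le q$.
\end{proposition}
\begin{proof}
Let $L_0,D_0$ be given by Proposition~\ref{prop:gaussian} with
$\delta=1/5$ and $R=51$. Choose $L\ge2L_0$ such that
$2\log_2\lambda+7\le\lambda/4$ for $\lambda\ge L$, and put
$D=\max\{3,D_0,2q(L)\}$. Write $\lambda=\ell_{k-1}$. If $\lambda\le L$,
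then $k$ is settled by Corollary~\ref{cor:bounded}, and we take $q_k=0$.

For $\lambda>L$, put $q_k=\lceil2\log_2\lambda\rceil+6$,
$p=\min\{q,q_k\}$ and $n=k-p$. In case (a), $n\ge k-O(\log k)$, so $n$ is
large when $k$ is large. Neighboring widths differ by at most one, so
\[
 2p\le\lambda/2\le\ell_n\le2\lambda .
\]
For $d=\max\{2p,D\}$, the polynomial $J^{d,n}$ is hyperbolic. Hence
$A_{d,n}$ satisfies the hypothesis of Corollary~\ref{cor:gaussian}. For
the sequence $(A_{d,n}(i/\ell_n))_{i\in\Z}$, the index $p$ is therefore
settled at depth $T=\lceil2\log_2\ell_n\rceil+3<q_k$. By
\eqref{eq:interpolation}, its terms with $0\le i\le2p$ are a rescaling of
$\gamma_{k-p},\ldots,\gamma_{k+p}$. If $p>T$, then $k$ is settled for
$\gamma$. If $p\le T$, then $p=q<q_k$, and $\gamma_k^{[j]}>0$ for $j\le q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may replace finitely many initial terms by zero. By
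Corollary~\ref{cor:polynomial}, we may also assume that $\gamma$ is not
of polynomial type.

Suppose first that $\gamma$ is eventually positive, so that it may be
taken $D$-regular of type (a). Choose $K$ such that
Proposition~\ref{prop:local} applies to all $k\ge K$. Let $n\ge K$, and
let $\gamma$ be hyperbolic on $W=[n,n+2r]$. For $k\in W$, it is
hyperbolic on $[k-M(k),k+M(k)]$. The proposition with $q=M(k)$ verifies
the hypothesis of Lemma~\ref{lem:stop}, and $\gamma_{n+r}^{[r]}>0$.

Otherwise choose $K\ge N_\gamma(D)+D$ with $\gamma_K=0$. Let $I$ be a
maximal interval of positive terms to the right of $K$. By
Lemma~\ref{lem:window}(ii), an interval on which $\gamma$ is hyperbolic
and which meets $I$ contains no positive term outside $I$. Hence the
restriction of $\gamma$ to $I$, extended by zero, is $D$-regular of type
(b). If $n\ge K$ and $\gamma$ is hyperbolic on $W=[n,n+2r]$, then
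$\gamma$ vanishes on $W$ or agrees there with one such restriction. The
preceding argument gives $\gamma_{n+r}^{[r]}\ge0$.
\end{proof}

\begin{remark}[Comparison with the earlier curvature estimates]
In \cite{LiuMao,XZZ}, the initial holomorphic curvature comes from an
explicit formula, and the remaining indices are checked by computer.
Here Proposition~\ref{prop:gaussian} replaces the formula and
Corollary~\ref{cor:bounded} replaces the computation. The feature of
their method that we need is that one disk serves for every depth.
Proposition~\ref{prop:gaussian} controls $A_{d,n}$ only on a fixed disk
and to a fixed accuracy, and Lemma~\ref{lem:amplify} asks for nothing
more. This is why $D$ and $K$ do not depend on $r$.
\end{remark}

\section{Shifted multiplier sequences}\label{sec:shifted}
Wagner \cite{Wagner} introduced shifted multiplier sequences to place the
examples of \cite{GORZ} in a common class. The results of
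\cite{HouZhang,HouLi,BBR} confirm his conjecture on $r$-log-concavity for
members of this class with suitable expansions. We prove it for the whole
class and determine the degree that is needed when $r\ge D/2$.

\begin{theorem}\label{thm:wagner}
Every shifted multiplier sequence is eventually $r$-log-concave for every
$r\ge1$. More precisely, if $\gamma$ is eventually nonnegative and
$N_\gamma(D)<\infty$, there is $K$, independent of $r$, such that
\[
 (\LL^r\gamma)_k\ge0\qquad\bigl(k\ge r+\max\{K,N_\gamma(2r)\}\bigr).
\]
In particular, $N_\gamma(\max\{2r,D\})<\infty$ implies eventual
$r$-log-concavity. For every $r\ge1$, there is a nonnegative sequence with
$N_\gamma(2r-1)<\infty$ that is not eventually $r$-log-concave.
\end{theorem}

The last assertion uses the following observation.

\begin{lemma}\label{lem:laguerre}
Every sequence of polynomial type is a shifted multiplier sequence. The
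sequence $\gamma_n=n^{2r}+(-1)^n\sqrt n$ satisfies $N_\gamma(2r-1)<\infty$.
\end{lemma}
\begin{proof}
In the first case, rescale so that $\gamma$ is eventually a monic
polynomial of degree $m$, and let $d$ be arbitrary. In the second, take
$m=2r$ and $d=2r-1$. In both cases,
\[
 \sum_{i=0}^d\binom din^{i-m}(\Delta^i\gamma_n)X^i\longrightarrow
 \sum_i\binom di\binom mi\,i!\,X^i=s!\,X^sL_s^{(|d-m|)}(-1/X),
\]
where $s=\min\{d,m\}$ and $L_s^{(\alpha)}$ is the Laguerre polynomial.
The limit has $s$ simple real zeros, and the left side has degree $s$ for
large $n$. It is therefore hyperbolic for large $n$, and \eqref{eq:form}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wagner}]
The displayed inequality is Theorem~\ref{thm:main} with $n=k-r$. Since
$N_\gamma(d)$ is nondecreasing in $d$, eventual $r$-log-concavity follows.

For the last assertion, take $\gamma_n=n^{2r}+(-1)^n\sqrt n$. The
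polynomial $P_j=\LL^j(z^{2r})$ has positive leading coefficient and
degree $m_j\ge2$, and $P_{j+1}(n)/P_j(n)^2\sim m_jn^{-2}$. Write
$\gamma_n^{[j]}=P_j(n)(1+e_j(n))$. We claim that
\[
 e_j(n)\sim(-1)^nC_jn^{2j-2r+1/2},\qquad C_j>0\qquad(0\le j\le r).
\]
This is clear for $j=0$. If it holds for some $j<r$, then $e_j(n)\to0$
and $e_j(n\pm1)\sim-e_j(n)$. Consequently,
\[
 \gamma_n^{[j+1]}=P_{j+1}(n)+(4+o(1))P_j(n)^2e_j(n),
\]
which gives the claim with $C_{j+1}=4C_j/m_j$. Thus
$e_r(n)\sim(-1)^nC_r\sqrt n$, and $\gamma_n^{[r]}<0$ for large odd $n$.
\end{proof}

\section{Higher-order Tur\'an inequalities}\label{sec:higher}
For $j\ge2$, let $\Disc_j(a_0,\ldots,a_j)$ be the discriminant of the
binary form $\sum_i\binom jia_ix^iy^{j-i}$. It is nonnegative for
hyperbolic forms and positive when there are $j$ distinct real linear
factors. The Tur\'an expression of order $j$ is
\[
 (\TT_j\gamma)_n=\Disc_j(\gamma_n,\ldots,\gamma_{n+j}),
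\]
up to a positive factor and a translation of the index, neither of which
matters below. For example, $(\TT_2\gamma)_n=4(\LL\gamma)_{n+1}$. We also
put $\TT_1=\Delta$.

Wagner \cite[Conjecture~4.1]{Wagner} conjectured that an eventually
increasing shifted multiplier sequence eventually satisfies the iterated
Tur\'an inequalities of each order. He added that arbitrary compositions
appear to behave in the same way. Both statements are contained in the
next theorem.

\begin{theorem}\label{thm:higher}
The class of eventually nondecreasing shifted multiplier sequences is
mapped into itself by every $\TT_j$, $j\ge1$. In particular, for $\gamma$
in this class, every composition $\TT_{j_1}\cdots\TT_{j_s}\gamma$ is
eventually nonnegative.
\end{theorem}

\subsection{Hermite limits}
Let $\He_d$ be the monic Hermite polynomials, defined by
$e^{Xw-w^2/2}=\sum_d\He_d(X)w^d/d!$. Convergence to these polynomials
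is the sufficient condition for eventual hyperbolicity used in
\cite{GORZ}, where it is derived from an expansion of $\log\gamma_n$.
Campbell, O'Rourke and Renfrew \cite{COR} derived it from assumptions on
the distribution of the zeros of an entire function. We show that it is
also necessary, apart from one explicit family.

\begin{theorem}\label{thm:hermite}
Let $\gamma$ be eventually positive, with
$\gamma_{n-1}\gamma_{n+1}/\gamma_n^2\to1$. Then $\gamma$ is a shifted
multiplier sequence if and only if it is of polynomial type, or its
widths are eventually defined and finite and
\begin{equation}\label{eq:hermite}
 \lim_{n\to\infty}\frac{\ell_n^d}{\gamma_n}\,
 J^{d,n}\Bigl(\frac{X/\ell_n-1}{\rho_n}\Bigr)=\He_d(X)
 \qquad\text{for every }d\ge1 .
\end{equation}
\end{theorem}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:laguerre} and, as in \cite{GORZ},
from the simplicity of the real zeros of $\He_d$. Conversely, let
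$\gamma$ be a shifted multiplier sequence that is not of polynomial type.
After finitely many terms are replaced by zero, it is regular of type (a)
in every degree, and $\ell_n\to\infty$. Choose $d_n\to\infty$ such that
$J^{d_n,n}$ is hyperbolic. By Proposition~\ref{prop:gaussian},
\begin{equation}\label{eq:An}
 A_n:=A_{d_n,n}\longrightarrow G,\qquad G(w)=e^{-w^2/2},
\end{equation}
locally uniformly. Put $\nabla f(w)=\ell_n(f(w+1/\ell_n)-f(w))$. Then
$\nabla^iA_n\to G^{(i)}$ for each $i$. By \eqref{eq:form} and
\eqref{eq:interpolation}, the expression in \eqref{eq:hermite} equals
\[
 \sum_{i=0}^d\binom di\nabla^iA_n(0)\,(X/\ell_n-1)^iX^{d-i}
\]
for large $n$. Since $G(w+v)/G(w)=e^{-wv-v^2/2}$, we have
\begin{equation}\label{eq:appell}
 \sum_{i=0}^d\binom diG^{(i)}(w)X^{d-i}=G(w)\He_d(X-w).
\end{equation}
The odd derivatives of $G$ vanish at zero, so the case $w=0$ proves
\eqref{eq:hermite}.
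\end{proof}

\subsection{Closure under the Tur\'an operators}
The polynomial $\Disc_j$ is homogeneous of degree $2j-2$. A linear
substitution of determinant $\delta$ in the binary form multiplies it by
$\delta^{j(j-1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
The case $j=1$ is Lemma~\ref{lem:difference}(i). Let $j\ge2$. We may
assume that $\gamma$ is eventually positive. Its ratios $\rho_n$ are
eventually nonincreasing and tend to some $\rho\ge1$. In particular,
$\gamma_{n-1}\gamma_{n+1}/\gamma_n^2\to1$.

If $\gamma$ is of polynomial type, then
$(\TT_j\gamma)_n=\rho^{(2j-2)n}P(n)$ for large $n$, with $P$ a
polynomial. This sequence is eventually nonnegative because
$N_\gamma(j)<\infty$. Thus $P$ is zero or has positive leading
coefficient. The sequence is eventually nondecreasing, and
Lemma~\ref{lem:laguerre} applies.

Otherwise \eqref{eq:An} holds. Put
$B_n=\Disc_j(A_n,\nabla A_n,\ldots,\nabla^jA_n)$. For fixed $i\ge0$ and
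large $n$, \eqref{eq:form} and \eqref{eq:interpolation} give
\begin{equation}\label{eq:Tj}
 (\TT_j\gamma)_{n+i}
 =(\gamma_n\rho_n^i)^{2j-2}(\rho_n/\ell_n)^{j(j-1)}B_n(i/\ell_n).
\end{equation}
By \eqref{eq:appell}, $B_n(w)\to Ce^{-\sigma^2w^2/2}$ locally uniformly,
where $\sigma^2=2j-2$ and $C>0$ is the discriminant of $\He_j$. Hence
$\TT_j\gamma$ is eventually positive, and for each $d$,
\[
 \sum_{i=0}^d\binom di\nabla^iB_n(0)X^{d-i}\longrightarrow
 C\sigma^d\He_d(X/\sigma).
\]
The limit has $d$ simple real zeros. By \eqref{eq:form} and
\eqref{eq:Tj}, $\TT_j\gamma$ is a shifted multiplier sequence. Its
successive ratios are eventually nonincreasing, and by \eqref{eq:Tj} they
tend to $\rho^{2j-2}\ge1$. Thus it is eventually nondecreasing.
\end{proof}

\section{Multiplier sequences}\label{sec:multiplier}
For a general nonnegative multiplier sequence, the results of Craven and
Csordas \cite{CC89,CC02} give the iterated Tur\'an inequalities of orders
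one and two. We obtain all orders on one tail. By \eqref{eq:qk}, only
Jensen polynomials of logarithmic degree are needed for this.

\begin{theorem}\label{thm:tail}
Let $\gamma$ be a nonnegative multiplier sequence, or an eventually
positive shifted multiplier sequence with $N_\gamma(d)=o(2^{d/4})$. Then
there is $K$ such that $(\LL^r\gamma)_k\ge0$ for all $r\ge1$ and
$k\ge r+K$.
\end{theorem}

Br\"and\'en \cite[Section~8]{Branden} restated the theorems of Craven and
Csordas in terms of the condition
\begin{equation}\label{eq:shifted-factorial}
 \sum_{k\ge0}\frac{a_kz^k}{(k+m)!}\in\LP .
\end{equation}
In that formulation, $m=0$ gives $2$-log-concavity and $m=2$ gives
$3$-log-concavity. One might expect higher orders to require larger and
larger $m$. In fact, one value suffices for all of them.

\begin{theorem}\label{thm:infinite}
If \eqref{eq:shifted-factorial} holds for an integer $m\ge D$, then
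$(a_k)_{k\ge0}$ is infinitely log-concave, and every iterate is positive
on its support. Equivalently, this conclusion holds for
$a_k=\binom{k+m}m\gamma_k$ whenever $\gamma$ is a nonnegative multiplier
sequence.
\end{theorem}

Since $(1/(k+m)!)_{k\ge0}$ is a multiplier sequence, the hypothesis is
weaker than Br\"and\'en's condition $\sum a_kz^k\in\LP$. Some lower bound
on $m$ is necessary. The sequence $a_k=(k+1)^2$ satisfies
\eqref{eq:shifted-factorial} with $m=1$, but it is not infinitely
log-concave \cite[Theorem~7.1]{XZZ}. We do not know the least admissible $m$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
A nonnegative multiplier sequence is eventually zero or eventually
positive, and $N_\gamma(d)=0$. By Corollary~\ref{cor:polynomial}, we may
therefore assume that $\gamma$ is $D$-regular of type (a), with
$N_\gamma(d)=o(2^{d/4})$. Since $\ell_{k-1}\le k+O(1)$, the integer
$q=\lceil2\log_2k\rceil+8$ is at least $q_k$ for large $k$. Moreover,
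$N_\gamma(2q)=o(k)$, so $\gamma$ is hyperbolic on $[k-q,k+q]$ for large
$k$. By Proposition~\ref{prop:local}, all indices from some $K$ on are
settled. Apply Lemma~\ref{lem:stop} with $W=[K,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Assume that $a$ is not zero. Multiplying \eqref{eq:shifted-factorial} by
$z^m$ shows that $(a_{k-m})_{k\ge0}$ is a multiplier sequence. Hence $a$
is hyperbolic on every finite interval in $[-m,\infty)$, and its support
is an interval. For $n<-m$, the polynomial $J^{D,n}$ is zero. Thus $a$ is
$D$-regular of type (b), and Proposition~\ref{prop:local} applies at
every $k$ in the support.

The first width is one, so $\ell_{k-1}\le k+1$. By \eqref{eq:qk}, we have
$k-q_k\ge-m$. Hence $a$ is hyperbolic on $[k-q_k,k+q_k]$, and $k$ is
settled. Lemma~\ref{lem:stop} with $W=\Z$ completes the proof.
\end{proof}

\end{document}
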